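\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\def\sH{{\mathfrak H}} \def\sM{{\mathfrak M}} \def\sN{{\mathfrak N}}
\def\dC{{\mathbb C}} \def\dD{{\mathbb D}} \def\dN{{\mathbb N}}
\def\dR{{\mathbb R}} \def\dT{{\mathbb T}}
\def\cC{{\mathcal C}} \def\cP{{\mathcal P}} \def\cV{{\mathcal V}}
\def\IM{{\rm Im\,}} \def\supp{{\rm supp\,}} \def\Int{{\rm int\,}}
\def\dist{{\rm dist\,}} \def\diag{{\rm diag\,}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Unitary similarity of passive systems]
{Sharp conditions for unitary similarity of passive systems with a normal main operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

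\begin{abstract}
Two minimal passive systems with normal main operators, with $C_k=SB_k^*$, and with a common transfer function are known to be unitarily similar if their spectra lie in a compact set $K$ with empty interior and connected complement. All sets $K$ for which this conclusion holds are determined, and so are all spectral measure classes. For sets in the open unit disk the criterion is geometric, and it is different for one input and for several inputs. Conditions on only one of the main operators are also found. With several inputs they hold exactly for finite sets. With one input the Schatten class of order $1/2$ suffices, and this order cannot be increased.
\end{abstract}

\maketitle

\section{Introduction}

A discrete-time system $\tau=\{T;\sM,\sN,\sH\}$ with separable input, output, and state spaces $\sM$, $\sN$, and $\sH$ is given by a bounded operator
\[
T=\begin{pmatrix}D&C\\ B&A\end{pmatrix}:
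\begin{pmatrix}\sM\\ \sH\end{pmatrix}\to\begin{pmatrix}\sN\\ \sH\end{pmatrix}.
\]
Here $A$ is the \textit{main operator} and $\dim\sM$ is the \textit{number of inputs}. The system is \textit{passive} if $\|T\|\le1$. It is \textit{controllable} if the sets $A^nB\sM$, $n\in\dN_0$, span a dense subspace of $\sH$, \textit{observable} if the sets $A^{*n}C^*\sN$ do so, and \textit{minimal} if both properties hold. Its \textit{transfer function} is
\[
\Theta(\lambda)=D+\lambda C(I-\lambda A)^{-1}B,\quad \lambda\in\dD,
\]
where $\dD$ is the open unit disk. Two systems are \textit{unitarily similar} if $D_1=D_2$ and some unitary $U$ satisfies $UA_1=A_2U$, $UB_1=B_2$, and $C_1=C_2U$.

The transfer function determines a minimal passive system only up to weak similarity, as was shown by Arov \cite{A}. The functions all of whose minimal passive realizations are unitarily similar were described by Arov and Nudel'man \cite{AN}. For continuous-time symmetric systems with a normal generator, Brockett and Fuhrmann \cite{BF} proved a state space isomorphism theorem under additional hypotheses, and gave counterexamples to a direct extension of the finite-dimensional theory.

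Two minimal passive systems $\tau_k=\{T_k;\sM,\sN,\sH_k\}$, $k=1,2$, will be called a \textit{normal pair} if they have the same transfer function, $A_1$ and $A_2$ are normal, and $C_k=SB_k^*$ with one bounded injective operator $S$. The pair is \textit{trivial} if the systems are unitarily similar. Using Mergelyan's theorem, Arlinski\u{\i}, Hassi, and de Snoo \cite[Theorem 3.5]{AHS} proved that a normal pair is trivial if $\sigma(A_1)\cup\sigma(A_2)$ lies in a compact set $K$ such that
\begin{equation}\label{old}
\Int K=\emptyset\quad\text{and}\quad \dC\setminus K\ \text{is connected}.
\end{equation}
Later work treats selfadjoint systems \cite{AH} and Pontryagin state spaces \cite{L}, but \eqref{old} does not seem to have been weakened.

In this paper \eqref{old} is replaced by a necessary and sufficient condition. All normal pairs with spectra in a compact set $K\subset\overline\dD$ are trivial if and only if the functions $(1-|z|^2)z^n$ and $(1-|z|^2)\bar z^n$, $n\in\dN_0$, span a dense subspace of $C_0(K\cap\dD)$. This is derived in Section 3 from a criterion for spectral measure classes.

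In Section 4 the problem is solved for each fixed number of inputs when $K\subset\dD$. Let $\widehat K$ be the union of $K$ and the bounded components of its complement. For two or more inputs the exact condition is $K=\partial\widehat K$. For one input it is that no component of $\Int\widehat K$ contains two points of $K$.

In Section 5 no spectral assumption is made on $A_2$. For two or more inputs, the inclusion $\sigma(A_1)\subset K\subset\dD$ forces triviality precisely when $K$ is finite. For one input it suffices that $A_1$ belongs to the Schatten class ${\mathfrak S}_{1/2}$, while a nonnegative $A_1$ with eigenvalues of order $n^{-2}$ can occur in a nontrivial pair. Thus the uniqueness of minimal quasi-selfadjoint realizations \cite[Proposition 4.3]{AHS} is lost if the second realization is only normal.

Two finer questions are not answered here: the criterion for a fixed finite number of inputs when $K$ meets the unit circle, and the description of all sets $K$ in the one-sided problem with one input.

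\section{Preliminaries}

Let $\cP$ be the space of polynomials in $z$, and let $\cP_h=\cP+\overline\cP$. A compactly supported complex measure $\gamma$ is \textit{annihilating} if $\int p\,d\gamma=0$ for all $p\in\cP$. A real annihilating measure also annihilates $\cP_h$. Normalized Lebesgue measure on the unit circle $\dT$ is denoted by $m$, and $D_A=(I-A^*A)^{1/2}$. For standard facts on Hardy spaces see \cite{Gar}.

\subsection{Normal pairs and their measures}

Let $E_k$ be the spectral measure of $A_k$ and put $F_k(\cdot)=B_k^*E_k(\cdot)B_k$. A normal pair is \textit{dominated} by a positive measure $\mu$ if $E_1,E_2\ll\mu$. The argument for (iii) in the next lemma is taken from \cite{AHS}.

\begin{lemma}\label{basic}
Let $\tau_1,\tau_2$ be a normal pair and let $u\in\sM$. Then:
\begin{enumerate}
\item[(i)] $E_k(\dT)=0$ and $\int_\dD(1-|z|^2)^{-1}d(F_ku,u)\le\|u\|^2$;
\item[(ii)] $\gamma_u=((F_1-F_2)u,u)$ is a real annihilating measure;
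\item[(iii)] the pair is trivial if and only if $\gamma_u=0$ for all $u$, i.e., $F_1=F_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) From $T_kT_k^*\le I$ one gets $B_kB_k^*\le D_{A_k}^2$, so that $B_k=D_{A_k}M_k$ with a contraction $M_k$. Hence $E_k(\dT)A_k^nB_k=0$, and $E_k(\dT)=0$ by controllability. Moreover, $d(F_ku,u)=(1-|z|^2)\,d(E_kM_ku,M_ku)$.

(ii) Comparison of Taylor coefficients and the injectivity of $S$ give $D_1=D_2$ and
\begin{equation}\label{mom}
B_1^*A_1^nB_1=B_2^*A_2^nB_2,\quad n\in\dN_0.
\end{equation}

(iii) If $F_1=F_2$, then $B_k^*A_k^{*l}A_k^nB_k$ does not depend on $k$. Thus the map $\sum A_1^nB_1u_n\mapsto\sum A_2^nB_2u_n$ extends to a unitary operator, which gives the similarity. The converse is clear.
\end{proof}

\begin{lemma}\label{build}
For $k=1,2$ let $A_k$ be a normal contraction in $\sH_k$ and let $B_k=D_{A_k}M_k$ with a bounded $M_k:\sM\to\sH_k$. (Every bounded $B_k$ has this form if $\|A_k\|<1$.) Assume that \eqref{mom} holds, and that the sets $A_k^nB_k\sM$, as well as the sets $A_k^{*n}B_k\sM$, span a dense subspace of $\sH_k$. Then for small $t>0$ the operators
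\[
T_k=\begin{pmatrix}0&tB_k^*\\ tB_k&A_k\end{pmatrix}
\]
define a normal pair with $S=I$. It is nontrivial if $F_1\ne F_2$.
\end{lemma}

\begin{proof}
Only passivity needs proof. Omit the index $k$ and put $V(u,f)=(tMu,f,tMu)$. Then
\[
T=V^*\left(\begin{pmatrix}-A^*&D_A\\ D_A&A\end{pmatrix}\oplus A^*\right)V.
\]
The middle factor is a contraction, and so is $V$ if $2t^2\|M\|^2\le1$.
\end{proof}

For one input the measures $F_k$ are scalar, and controllability implies that $\cP$ is dense in $L^2(F_k)$. Conversely, let $F_1\ne F_2$ be positive measures with compact support in $\dD$, such that $F_1-F_2$ is annihilating and $\cP$ is dense in both spaces $L^2(F_k)$. Then multiplication by $z$ in $L^2(F_k)$ and $B_k1=1$ produce a nontrivial pair with one input. In Lemma \ref{build} the number of inputs can always be increased by adding zero columns to $B_k$.

\subsection{Polynomial approximation}

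If a compact set $K$ satisfies \eqref{old}, then $\cP$ is dense in $C(K)$ by Mergelyan's theorem. If $K=\partial\widehat K$, then $\cP_h$ is dense in $C(K)$ by the Walsh--Lebesgue theorem; see \cite[Chapter II]{Gam}.

For a finite positive measure $\mu$ with compact support, let $P^\infty(\mu)$ be the weak-$*$ closure of $\cP$ in $L^\infty(\mu)$, and let $P^2(\mu)$ be its closure in $L^2(\mu)$.

\begin{theorem}[Sarason \cite{S}; see {\cite[Chapter VI]{C}}]\label{sar}
There are a Borel partition $\{\Delta_j\}_{j\ge0}$ of $\dC$ and bounded simply connected domains $G_j\subset\Delta_j$, $j\ge1$, such that, with $\mu_j=\mu|\Delta_j$,
\[
P^\infty(\mu)=L^\infty(\mu_0)\oplus\bigoplus_{j\ge1}P^\infty(\mu_j).
\]
For $j\ge1$ the identity on $\cP$ extends to an isometric algebra isomorphism of $H^\infty(G_j)$ onto $P^\infty(\mu_j)$, which is a weak-$*$ homeomorphism.
\end{theorem}

The domains $G_j$ will be called the \textit{Sarason components} of $\mu$. Their number may be zero, finite, or infinite.

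\begin{theorem}[Thomson \cite{T}; see {\cite[Chapter VIII]{C}}]\label{tho}
There is a Borel partition $\{\Delta_j\}_{j\ge0}$ of $\supp\mu$ such that, with $\mu_j=\mu|\Delta_j$,
\[
P^2(\mu)=L^2(\mu_0)\oplus\bigoplus_{j\ge1}P^2(\mu_j).
\]
For $j\ge1$ the points at which evaluation is bounded on $P^2(\mu_j)$ form a nonempty bounded simply connected domain $U_j$. The evaluations are locally uniformly bounded on $U_j$, and they map $P^2(\mu_j)\cap L^\infty(\mu_j)$ isomorphically onto $H^\infty(U_j)$.
\end{theorem}

\section{A criterion for unitary similarity}

A pair of positive measures is easily obtained from a real annihilating measure. The difficulty is to make both systems minimal, and the next lemma serves this purpose.

\begin{lemma}\label{cyc}
Let $\rho\neq0$ be a finite positive measure on $\dD$ and let $\epsilon:\dD\to\{-1,1\}$ be a Borel function. Then there are sequences $(x_j)$, $(y_j)$ in $L^2(\rho;\ell^2)$ and constants $c_{jk}$, not all zero, such that
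\[
(x_j(z),y_k(z))=c_{jk}\,\epsilon(z),\quad z\in\dD,
\]
and such that, both for $\zeta=z$ and for $\zeta=\bar z$, the functions $\zeta^nx_j$ and $\zeta^ny_j$ together span a dense subspace of $L^2(\rho;\ell^2)$.
\end{lemma}

\begin{proof}
Let $\cV$ consist of the bounded Borel functions $\dD\to\ell^2$ which involve only finitely many vectors of the standard basis $(e_n)$. Call finite families $X,Y\subset\cV$ \textit{compatible} if $(x(z),y(z))$ is a constant multiple of $\epsilon(z)$ for all $x\in X$, $y\in Y$, and the Gram determinant of the combined family is bounded away from zero on $\dD$. Start with $X=\{e_1\}$ and $Y=\{\epsilon e_1+e_2\}$.

Let $X,Y$ be compatible, and fix $\zeta$, $f\in\cV$, and $\delta>0$. The Gram condition gives $f''\in\cV$, pointwise in the span of $X\cup Y$, with $(f'',x)=0$ for $x\in X$ and $(f'',y)=(f,y)$ for $y\in Y$. Then $f'=f-f''$ is pointwise orthogonal to $Y$. Choose $q=\sum_{j,k=0}^Nq_{jk}\zeta^j\bar\zeta^k$ such that $r=\epsilon q-(f',f'')$ satisfies $\|r\|_{L^1(\rho)}<\delta^2$, and write $r=r'\overline{r''}$ with $|r'|=|r''|$. Put
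\[
\alpha_j=\epsilon\sum_{k=0}^Nq_{jk}\bar\zeta^k,\qquad
\beta_k=\epsilon\sum_{j=0}^Nq_{jk}\zeta^j .
\]
Take distinct basis vectors $e,a_0,\dots,a_N,b_0,\dots,b_N$ not occurring in $X$, $Y$, or $f$. For $1\le j,k\le N$ define
\begin{align*}
\xi&=f'+r'e+\delta a_0, & \xi_j&=a_j+\delta^{-1}\alpha_jb_0,\\
\eta&=f''+r''e+\delta b_0, & \eta_k&=b_k+\delta^{-1}\bar\beta_ka_0+\epsilon\sum_{j=1}^N\bar q_{jk}a_j .
\end{align*}
Then, pointwise,
\[
(\xi_j,\eta_k)=\epsilon q_{jk},\quad(\xi_j,\eta)=\alpha_j,\quad(\xi,\eta_k)=\beta_k,\quad(\xi,\eta)=\epsilon q .
\]
With $\xi_0=\xi-\sum_{j\ge1}\zeta^j\xi_j$ and $\eta_0=\eta-\sum_{k\ge1}\zeta^k\eta_k$ it follows that $(\xi_j,\eta_k)=\epsilon q_{jk}$ for all $0\le j,k\le N$. Moreover, each $\xi_j$ is pointwise orthogonal to $Y$, and each $\eta_k$ to $X$.

In the list $X,Y,\xi,\eta,\xi_1,\dots,\xi_N,\eta_1,\dots,\eta_N$ each new vector has a coordinate equal to $\delta$ or $1$ in which all its predecessors vanish. So the Gram determinant remains bounded away from zero, and it does not change when $\xi,\eta$ are replaced by $\xi_0,\eta_0$. Hence $X\cup\{\xi_j\}_{j=0}^N$ and $Y\cup\{\eta_k\}_{k=0}^N$ are compatible. Finally,
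\[
\Big\|f-\sum_{j=0}^N\zeta^j(\xi_j+\eta_j)\Big\|=\|f-\xi-\eta\|\le\big(2+\sqrt{2\rho(\dD)}\big)\delta .
\]
Now perform this enlargement successively for all triples $(\zeta,f,\delta)$, where $f$ runs through a countable subset of $\cV$ dense in $L^2(\rho;\ell^2)$ and $\delta=1,\frac12,\frac13,\dots$
\end{proof}

\begin{theorem}\label{main}
For a finite positive measure $\mu$ on $\dD$ the following statements are equivalent:
\begin{enumerate}
\item[(i)] every normal pair dominated by $\mu$ is trivial;
\item[(ii)] there is no real annihilating measure $\gamma\ne0$ with $\gamma\ll\mu$ and
\begin{equation}\label{weight}
\int_\dD\frac{d|\gamma|}{1-|z|^2}<\infty;
\end{equation}
\item[(iii)] $(1-|z|^2)\cP_h$ is weak-$*$ dense in $L^\infty(\mu)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(ii) $\Leftrightarrow$ (iii) This is the Hahn--Banach theorem, since $\cP_h$ is closed under conjugation.

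(ii) $\Rightarrow$ (i) Apply Lemma \ref{basic}.

(i) $\Rightarrow$ (ii) Suppose that such a $\gamma$ exists. Write $\gamma=(1-|z|^2)\epsilon\rho$ with $\rho\ll\mu$ finite and positive and $\epsilon=\pm1$, and apply Lemma \ref{cyc}. Let $A$ be multiplication by $z$ in $L^2(\rho;\ell^2)$ and let $\sM=\ell^2\oplus\ell^2$. Choose $t_j>0$ with $\sum t_j^2(\|x_j\|^2+\|y_j\|^2)<\infty$ and put
\[
M_\pm(u,v)=\sum_jt_j(u_jx_j\pm v_jy_j),\qquad B_\pm=D_AM_\pm .
\]
The operator $D_A$ has dense range and commutes with $A$ and $A^*$. Hence both $(A,B_+)$ and $(A,B_-)$ satisfy the density conditions of Lemma \ref{build}. The diagonal blocks of $F_+-F_-$ vanish, and the entries of its off-diagonal blocks are the measures $2t_jt_kc_{jk}\gamma$ and $2t_jt_k\bar c_{jk}\gamma$. So \eqref{mom} holds and $F_+\ne F_-$, and Lemma \ref{build} gives a nontrivial pair dominated by $\mu$.
\end{proof}

\begin{corollary}\label{mainK}
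Let $K\subset\overline\dD$ be compact. All normal pairs with $\sigma(A_1)\cup\sigma(A_2)\subset K$ are trivial if and only if $(1-|z|^2)\cP_h$ is uniformly dense in
\[
C_0(K\cap\dD)=\{f\in C(K):\ f=0\text{ on }K\cap\dT\}.
\]
In particular, they are trivial if $K=\partial\widehat K$.
\end{corollary}

\begin{proof}
The density fails exactly when $K\cap\dD$ carries a real annihilating measure $\gamma\ne0$ satisfying \eqref{weight}. If there is no such measure, use Lemma \ref{basic}. Otherwise apply Theorem \ref{main} to $\mu=|\gamma|$. The last assertion follows from the Walsh--Lebesgue theorem.
\end{proof}

\begin{remark}
The weight $1-|z|^2$, which comes from passivity, cannot be omitted. Let $K=\{0\}\cup\{|z-\frac14|=\frac34\}$. The real annihilating measures on $K$ are the multiples of $\delta_0-\omega$, where the harmonic measure $\omega$ is comparable to arc length. On the circle $1-|z|^2$ is comparable to $|z-1|^2$, so \eqref{weight} fails. Hence all normal pairs with spectra in $K$ are trivial, whereas this is false for $\frac12K$. In particular, the criterion has no purely topological form for sets meeting $\dT$.
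\end{remark}

\section{Systems with spectra in the open unit disk}

In this section $\mu$ has compact support in $\dD$, and the notation of Theorem \ref{sar} is used.

\subsection{Reduction to the disk}

The following consequence of Sarason's theorem is standard.

\begin{lemma}\label{model}
Let $\psi$ map $\dD$ conformally onto $G_j$. There is a Borel map $\varphi:\Delta_j\to\overline\dD$ such that $\nu=\mu_j\circ\varphi^{-1}$ has the following properties:
\begin{enumerate}
\item[(i)] $\nu|\dT\ll m$, and $\nu|\dD$ is the image of $\mu|G_j$ under $\psi^{-1}$;
\item[(ii)] $\|f\|_{L^\infty(\nu)}=\sup_\dD|f|$ for all $f\in H^\infty(\dD)$;
\item[(iii)] $f\mapsto f\circ\varphi$ is an isomorphism of $L^\infty(\nu)$ onto $L^\infty(\mu_j)$ which maps $P^\infty(\nu)$ onto $P^\infty(\mu_j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Theorem \ref{sar} and $\psi$ give an isometric, weak-$*$ homeomorphic isomorphism $\Phi:H^\infty(\dD)\to P^\infty(\mu_j)$ with $\Phi(\psi)=z$. Let $\varphi$ be the image of the coordinate function $w$. Then $\Phi(f)=f\circ\varphi$ for $f$ in the disk algebra.

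If $X\subset\dT$ is a compact null set, take $f$ in the disk algebra with $f=1$ on $X$ and $|f|<1$ elsewhere. Then $\Phi(f^n)$ tends weak-$*$ both to $0$ and to $1_X\circ\varphi$. Thus $\nu|\dT\ll m$, and approximation by dilations gives $\Phi(f)=f\circ\varphi$ for all $f\in H^\infty(\dD)$. In particular, $\psi\circ\varphi=z$ almost everywhere. Since the boundary values of $\psi$ lie on $\partial G_j$, all the assertions follow.
\end{proof}

By (iii), the map $\varphi$ identifies the measures $\gamma\ll\mu_j$ with the measures $\gamma\ll\nu$. It preserves annihilation, and it preserves the closed subspaces of the spaces $L^2(|\gamma|)$ which are invariant under multiplication by $\cP$. Hence one may work with $\nu$ instead of $\mu_j$.

Fix a Borel set $\Gamma\subset\dT$ such that $\nu|\dT$ is equivalent to $m|\Gamma$, and let $Q=\dT\setminus\Gamma$. The Poisson integral of a measure $\beta$ on $\dT$ is denoted by $h_\beta$, and that of $m|X$ by $h_X$. For a finite measure $\lambda$ on $\dD$ put
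\[
\lambda^b(\xi)=\int\frac{1-|w|^2}{|\xi-w|^2}\,d\lambda(w),\quad\xi\in\dT .
\]
A real measure $\gamma$ on $\overline\dD$ is annihilating if and only if
\begin{equation}\label{bal}
\gamma|\dT=-(\gamma|\dD)^b\,m .
\end{equation}

\subsection{Annihilating measures with thin positive and negative parts}

The next lemma is in the spirit of the results on dominating sets and sums of Poisson kernels in \cite{BSZ} and \cite{HL}.

\begin{lemma}\label{approx}
Let $f>0$ be continuous on $\dT$, and let $0<r<1$ and $\eta>0$. There is a positive measure $\lambda\ll\nu$, with totally disconnected compact support in $R=\{r<|w|<1\}$, such that
\[
\lambda^b\le f,\qquad\int_Q(f-\lambda^b)\,dm<\eta .
\]
\end{lemma}

\begin{proof}
Let $\cC$ be the cone of positive measures $\lambda\ll\nu$ with compact support in $R$, and let $s$ be the supremum of $\int_Q\lambda^b\,dm$ over all $\lambda\in\cC$ with $\lambda^b\le f$. In $C(\dT;\dR)\times\dR$ the convex set of all $(f-\lambda^b,\int_Q\lambda^b\,dm-s)$, $\lambda\in\cC$, misses the open cone of strictly positive pairs. Separation gives a measure $\beta\ge0$ on $\dT$ and a number $t\ge0$, not both zero, with
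\[
\int(f-\lambda^b)\,d\beta+t\Big(\int_Q\lambda^b\,dm-s\Big)\le0,\quad\lambda\in\cC .
\]
The choice $\lambda=0$ shows that $t>0$, say $t=1$, and that $\int f\,d\beta\le s$. Since $\cC$ is a cone, $\int(h_Q-h_\beta)\,d\lambda\le0$ for all $\lambda\in\cC$.

Consequently the nonnegative harmonic function $H=h_\beta+h_\Gamma$ satisfies $H\ge1$ $\nu$-almost everywhere on $R\cup\dT$. Let $\widetilde H$ be a conjugate function and let $r^N\le e^{-1}$. Then $|w^N\exp(-H-i\widetilde H)|\le e^{-1}$ $\nu$-almost everywhere, and hence everywhere on $\dD$ by Lemma \ref{model}(ii). Passing to boundary values, one gets $d\beta/dm\ge1$ almost everywhere on $Q$. Therefore $s\ge\int_Qf\,dm$.

It remains to make the support totally disconnected, with an arbitrarily small loss of mass. For this, remove a dense countable family of $\lambda$-null horizontal and vertical lines and restrict $\lambda$ to a large compact subset of the rest.
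\end{proof}

\begin{proposition}\label{thin}
If $\nu|\dD$ is neither zero nor a point mass, then there is a real annihilating measure $\gamma\ll\nu$, $\gamma\neq0$, such that $\cP$ is dense in $L^2(\gamma_+)$ and in $L^2(\gamma_-)$, where $\gamma=\gamma_+-\gamma_-$ is the Jordan decomposition.
\end{proposition}

\begin{proof}
Let $\lambda_0\ll\nu$ be the difference of two probability measures with totally disconnected compact supports in two disjoint closed disks in $\dD$. Their barycenters differ, so the continuous function $g_0=\lambda_0^b$ is not zero, and it has mean zero. Choose nondegenerate closed arcs $I_\pm$ on which $\pm g_0>0$. On the open sectors
\[
W_\pm=\{t\xi:\ 0<t<1,\ \xi\in\Int I_\pm\}
\]
one has $h_{I_\pm}\ge c$ with a constant $c>0$. Fix $r_n\uparrow1$ with $\supp\lambda_0\subset\{|w|<r_1\}$.

Real measures $\lambda_n\ll\nu$, $n\ge1$, with totally disconnected compact supports in $\{r_n<|w|<1\}$, will be constructed so that with $g_n=g_{n-1}-\lambda_n^b$
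\begin{equation}\label{ind}
\begin{gathered}
\pm\lambda_n\ge0\ \text{on }W_\pm,\qquad\pm g_n>0\ \text{on }I_\pm,\\
\|g_n\|_{L^1(Q)}\le2^{-n},\qquad\|\lambda_n\|\le\|g_{n-1}\|_{L^1(Q)}+2^{-n}.
\end{gathered}
\end{equation}
Write $g=g_{n-1}$ and let $\eta=2^{-n}/(3+2/c)$. Choose a continuous $\chi$ with $0\le\chi<1$ and $\|(\chi-1_Q)g\|_{L^1(m)}<\eta$. Then choose $0<\delta<\eta$ with $\delta<(1-\chi)|g|$ on $I_+\cup I_-$. Lemma \ref{approx}, applied to $f_\pm=\chi\max(\pm g,0)+\delta$, gives measures $\lambda^\pm$. Since $f_\pm=\delta$ on $I_\mp$,
\[
c\,\lambda^\pm(W_\mp)\le\int h_{I_\mp}\,d\lambda^\pm=\int_{I_\mp}(\lambda^\pm)^b\,dm\le\delta .
\]
Put $\lambda_n=\lambda^+|(\dD\setminus W_-)-\lambda^-|(\dD\setminus W_+)$. This measure has the required signs. Also $-f_-\le\lambda_n^b\le f_+$, which gives $\pm g_n>0$ on $I_\pm$. As $f_+-f_-=\chi g$, one has
\[
\|g_n\|_{L^1(Q)}\le3\eta+2\delta/c,\qquad
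\|\lambda_n\|\le\int(f_++f_-)\,dm\le\|g\|_{L^1(Q)}+3\eta .
\]
This proves \eqref{ind}.

It follows that $\sum\|\lambda_n\|<\infty$ and that $g_n$ converges in $L^1(m)$ to a function $g_\infty$, which vanishes on $Q$ and satisfies $\pm g_\infty\ge0$ on $I_\pm$. The measure
\[
\gamma=-\lambda_0+\sum_{n\ge1}\lambda_n+g_\infty m
\]
is nonzero, $\gamma\ll\nu$, and it is annihilating by \eqref{bal}. The part $\gamma_\mp$ is carried by the compact set
\[
X_\mp=(\dT\setminus\Int I_\pm)\cup\supp\lambda_0\cup\bigcup_{n\ge1}(\supp\lambda_n\setminus W_\pm).
\]
Inside $\dD$ this set is locally a finite union of totally disconnected compact sets. So its components are one arc and single points. A compact set separates the plane only if one of its components does. Hence $X_\mp$ satisfies \eqref{old}, and Mergelyan's theorem completes the proof.
\end{proof}

\subsection{The criterion for a given number of inputs}

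\begin{theorem}\label{geom}
Let $\mu$ have compact support in $\dD$ and Sarason components $G_j$, and let $1\le d\le\infty$. All normal pairs with $d$ inputs which are dominated by $\mu$ are trivial if and only if
\begin{enumerate}
\item[(i)] for $d\ge2$: $\mu(G_j)=0$ for every $j$;
\item[(ii)] for $d=1$: each $\mu|G_j$ is zero or a point mass.
\end{enumerate}
If the condition in {\rm(ii)} fails, then there is such a pair with one input for which $E_1$ and $E_2$ are mutually singular.
\end{theorem}

\begin{proof}
\textit{Sufficiency.} By Theorem \ref{sar}, the measure $\gamma_u$ of Lemma \ref{basic} vanishes on $\Delta_0$, and its restriction to each $\Delta_j$ is annihilating. Transfer this restriction to $\overline\dD$ and call it $\gamma$. If $\mu(G_j)=0$, then $\gamma=0$ by \eqref{bal}.

Let $d=1$ and let $\mu|G_j$ be a point mass. Choose $\psi$ so that $\nu|\dD$ is concentrated at $0$. Then $\gamma=c(\delta_0-m)$ by \eqref{bal}, so one of the transferred measures $F_k|\Delta_j$ majorizes $|c|m$. The polynomials are dense in its $L^2$-space but not in $L^2(m)$. Hence $c=0$. In both cases $\gamma_u=0$ for all $u$, and the pair is trivial.

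\textit{Necessity.} If some $\mu|G_j$ is neither zero nor a point mass, transfer the measures $\gamma_\pm$ of Proposition \ref{thin} back to $\Delta_j$ and take them as $F_1,F_2$. This gives a nontrivial pair with one input and mutually singular spectral measures, and hence a nontrivial pair for every $d$.

It remains to find a pair with two inputs when $\nu|\dD$ is a nonzero point mass at $0$. The function $w\exp(-h_\Gamma-i\widetilde h_\Gamma)$ has $L^\infty(\nu)$-norm at most $e^{-1}$, so Lemma \ref{model}(ii) gives $m(Q)=0$. Thus $\nu$ is equivalent to $m+\delta_0$. Define $x=y=1$ on the upper semicircle, $x=2$ and $y=\frac12$ on the lower semicircle, and $x(0)=1$, $y(0)=-1$.

The space $\cP x+\cP y$ is dense in $L^2(m+\delta_0)$. Indeed, if $\bar f$ is orthogonal to it, then the restrictions of $fx$ and $fy$ to $\dT$ belong to $H^2$. They agree on the upper semicircle, hence almost everywhere. So $fx$ vanishes on the lower semicircle, hence on $\dT$, and then also $f(0)=0$. Since $x,y$ are real, $\overline\cP x+\overline\cP y$ is dense too.

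Let $A$ be multiplication by $\psi$ in $L^2(m+\delta_0)$, which corresponds to multiplication by $z$ on $\Delta_j$, and put $B_\pm(u_1,u_2)=u_1x\pm u_2y$. After transfer to $\overline\dD$, the diagonal entries of $F_+-F_-$ vanish and the other two equal $2(m-\delta_0)$. Now apply Lemma \ref{build}.
\end{proof}

\begin{corollary}\label{geomK}
Let $K\subset\dD$ be compact. All normal pairs with $d$ inputs and $\sigma(A_1)\cup\sigma(A_2)\subset K$ are trivial if and only if
\begin{enumerate}
\item[(i)] for $d\ge2$: $K=\partial\widehat K$, that is, $K\cap\Int\widehat K=\emptyset$;
\item[(ii)] for $d=1$: each component of $\Int\widehat K$ contains at most one point of $K$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $\mu$ is carried by $K$, then $\sup_{G_j}|p|\le\max_K|p|$ for $p\in\cP$. So each $G_j$ lies in a component of $\Int\widehat K$, and Theorem \ref{geom} gives the sufficiency.

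Conversely, let a component $G$ of $\Int\widehat K$ contain points $a,b\in K$, where $a\ne b$ if $d=1$. Let $\omega_\lambda$ be the harmonic measure of $G$ at $\lambda$. The measure $\mu=\omega_a+\delta_a+\delta_b$ is carried by $K$. For $\lambda\in G$ one has $\omega_\lambda\ll\mu$, so $f\mapsto\int f\,d\omega_\lambda$ is a weak-$*$ continuous character of $P^\infty(\mu)$ which takes $z$ to $\lambda$. It lives on a single summand in Theorem \ref{sar}.

On $L^\infty(\mu_0)$ this character would be the evaluation at an atom $\lambda$, which contradicts $\omega_\lambda(\{\lambda\})=0$. The weak-$*$ continuous characters of $H^\infty(G_j)$ are the evaluations at points of $G_j$. Thus $G\subset\bigcup G_j$, and by connectedness $G$ lies in one $G_j$. Now apply Theorem \ref{geom}.
\end{proof}

\begin{remark}
For a circle in $\dD$ all pairs are trivial, although \eqref{old} fails. For a circle together with one point inside it, all pairs with one input are trivial, but some pair with two inputs is not. With two points inside, one input already suffices for a counterexample. For instance, take $\gamma=\lambda-\lambda^bm$ with $\lambda=\delta_{1/2}-\delta_{-1/2}$, and let $F_1,F_2$ be the images of $\gamma_\pm$ under $w\mapsto w/2$. Then each $\sigma(A_k)$ consists of a semicircle and a point. So it is not enough to impose \eqref{old} on the two spectra separately.
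\end{remark}

\section{Spectral conditions on one of the main operators}

\subsection{Systems with several inputs}

\begin{theorem}\label{onemany}
Let $K\subset\dD$ be compact and let $d\ge2$. All normal pairs with $d$ inputs and $\sigma(A_1)\subset K$ are trivial if and only if $K$ is finite.
\end{theorem}

\begin{proof}
Let $K$ be finite and put $q(z)=\prod_{a\in K}(z-a)$. Then $q(A_1)=0$, so that $C_2A_2^nq(A_2)A_2^lB_2=0$ for all $n,l$. By minimality $q(A_2)=0$. Thus $\sigma(A_2)\subset K$, and Corollary \ref{mainK} applies.

Let $K$ be infinite. A nontrivial pair with two inputs is constructed in four steps.

\textit{Step 1: the points.} Take an accumulation point $a$ of $K$ and two further points $a_1,a_2\in K$. Choose an open disk $\Omega\supset K$, with closure in $\dD$, whose boundary is not orthogonal to the circle or line through $a,a_1,a_2$. Let $\phi$ be a M\"obius map of $\Omega$ onto the upper half-plane $\dC_+$ with $\phi(a_j)=iy_j$, $j=1,2$, and $y_1<y_2$. Then $b=\phi(a)$ is not purely imaginary. Let $U$ be a closed disk about $b$ inside an open quadrant, and let $U^*$ be its complex conjugate. Choose distinct points $a_n\in K\setminus\{a\}$, $n\ge3$, with $a_n\to a$ and $b_n=\phi(a_n)\in U$.

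Fix $y_0\in(y_1,y_2)$. With a real parameter $\theta$, $|\theta|\le\frac12\dist(U,i\dR)$, put
\[
\alpha_0=\theta+iy_0,\quad\alpha_1=iy_1,\quad\alpha_2=iy_2,
\]
and for $n\ge3$ put $\alpha_n=b_n$ if $n$ is even and $\alpha_n=\bar b_n$ if $n$ is odd. The matrix
\[
L_{nk}=\frac1{i(\bar\alpha_n-\alpha_k)},\quad n,k\ge0,
\]
is Hermitian. The numbers $l_k=\sup_{n,\theta}|L_{nk}|$ are finite and bounded away from zero.

\textit{Step 2: a linear system.} The aim is to find vectors $r_n\in\dC^2$ and real numbers $s_n$ with
\begin{equation}\label{sys}
\sum_{k\ge0}L_{nk}r_k=s_nr_n,\quad n\ge0 .
\end{equation}
For $k\ge3$ fix real $t_k$ with $t_k\IM\alpha_k>0$ and $\sum|t_k|l_k\le1$. With $0<\varepsilon<\frac12$ put $s_k=(\varepsilon t_k)^{-1}$ and $r_k=\varepsilon t_kw_k$. The equations with $n\ge3$ become
\[
w_n=\sum_{j=0}^2L_{nj}r_j+\varepsilon\sum_{k\ge3}L_{nk}t_kw_k ,
\]
and they are solved in $\ell^\infty$ by the Neumann series. The other three equations then read $\sum_{j=0}^2N_{nj}r_j=s_nr_n$, where
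\[
N_{nj}=L_{nj}+\sum_{p\ge1}\varepsilon^p\sum_{k_1,\dots,k_p\ge3}L_{nk_1}t_{k_1}L_{k_1k_2}\cdots t_{k_p}L_{k_pj}.
\]
The series converges absolutely and uniformly. So the $3\times3$ matrix $N$ is Hermitian and continuous in $(\theta,\varepsilon)$, up to $\varepsilon=0$.

Let $\kappa=N_{01}N_{12}N_{20}$. For $\varepsilon=0$ one has
\[
\kappa^{-1}=(y_0+y_1+i\theta)(y_1+y_2)(y_0+y_2-i\theta),
\]
whose imaginary part changes sign at $\theta=0$. By the intermediate value theorem there are parameters $(\theta,\varepsilon)$ with $\varepsilon>0$, arbitrarily close to $(0,0)$, for which $\kappa>0$. For these, put
\[
s_j=N_{jj}-\kappa/|N_{kl}|^2,\quad\{j,k,l\}=\{0,1,2\}.
\]
Then $N-\diag(s_0,s_1,s_2)$ has rank one. Hence \eqref{sys} holds with
\[
r_1=e_1,\quad r_2=e_2,\quad r_0=-\kappa^{-1}|N_{12}|^2(N_{01}e_1+N_{02}e_2),
\]
where $e_1,e_2$ is the standard basis of $\dC^2$. As $(\theta,\varepsilon)\to(0,0)$,
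\[
s_j\to\frac{(y_j-y_k)(y_j-y_l)}{2y_j(y_j+y_k)(y_j+y_l)},\qquad
r_0\to-\frac{(y_0+y_2)e_1+(y_0+y_1)e_2}{y_1+y_2}.
\]
In particular, $s_0<0$ and $s_1,s_2>0$ for small parameters.

\textit{Step 3: a function with two essential singularities.} Put
\[
v(z)=\begin{pmatrix}v_1(z)\\ v_2(z)\end{pmatrix}=\sum_{k\ge0}\frac{r_k}{z-\alpha_k},\qquad R=\frac{v_1}{v_2}.
\]
The function $v$ is meromorphic in $\dC\setminus\{b,\bar b\}$, and \eqref{sys} means that $v(\bar\alpha_n)=is_nr_n$. As $(\theta,\varepsilon)\to(0,0)$, the sum of the first three terms converges uniformly on $U\cup U^*$ to
\[
\frac1{(y_1+y_2)(z-iy_0)}
\begin{pmatrix}(y_1-y_0)(z+iy_2)/(z-iy_1)\\ (y_2-y_0)(z+iy_1)/(z-iy_2)\end{pmatrix}.
\]
The sum of the other terms is $O(\varepsilon)$ at the points $\bar\alpha_n$, uniformly in $n$. The components of the limit do not vanish on $U\cup U^*$, and their quotient is
\[
R_0(z)=\frac{y_1-y_0}{y_2-y_0}\cdot\frac{z^2+y_2^2}{z^2+y_1^2}.
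\]
This is a real M\"obius function of $z^2$, so $R_0(U)$ and $R_0(U^*)$ are disjoint compact sets. Fix the parameters so small that $s_0<0<s_1,s_2$ and, for all $n\ge3$,
\[
v_2(\bar\alpha_n)\ne0,\qquad|R(\bar\alpha_n)-R_0(\bar\alpha_n)|<\tfrac13\dist\big(R_0(U),R_0(U^*)\big).
\]
The residue $r_n$ of $v$ at $\alpha_n$ is a nonzero multiple of $v(\bar\alpha_n)$, and therefore $R(\alpha_n)=R(\bar\alpha_n)$. Thus $R(b_n)=R(\bar b_n)$ is close to $R_0(U^*)$ for even $n$ and close to $R_0(U)$ for odd $n$. Consequently $R$ has no limit, finite or infinite, at $b$ or at $\bar b$.

\textit{Step 4: the systems.} For real $x$,
\[
\frac1{(x-\alpha_k)(x-\bar\alpha_n)}=-iL_{nk}\Big(\frac1{x-\alpha_k}-\frac1{x-\bar\alpha_n}\Big).
\]
Since $\sum_{n,k}|L_{nk}|\,\|r_n\|\,\|r_k\|<\infty$, it follows from \eqref{sys} that
\[
v(x)v(x)^*=\sum_{n\ge0}\frac{2s_n\IM\alpha_n}{|x-\alpha_n|^2}\,r_nr_n^* .
\]
Here $s_n\IM\alpha_n>0$ for $n\ge1$, and $\sum|s_n|\,\|r_n\|^2<\infty$. With $a_0=\phi^{-1}(\alpha_0)$, the Poisson formula gives for all $p\in\cP$
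\begin{equation}\label{quad}
\sum_{n\ge1}|s_n|\,p(a_n)r_nr_n^*=|s_0|\,p(a_0)r_0r_0^*+\frac1{2\pi}\int_\dR p(\phi^{-1}(x))\,v(x)v(x)^*\,dx .
\end{equation}
Let $\sM=\dC^2$, $\sH_1=\ell^2(\dN)$, and $\sH_2=\dC\oplus L^2(\dR,dx/2\pi)$. Define
\begin{align*}
A_1&=\diag(a_n)_{n\ge1}, & B_1u&=(|s_n|^{1/2}r_n^*u)_{n\ge1},\\
A_2(c,f)&=(a_0c,\ \phi^{-1}(x)f(x)), & B_2u&=(|s_0|^{1/2}r_0^*u,\ v(x)^*u).
\end{align*}
Then $\|A_k\|<1$, and \eqref{quad} is \eqref{mom}. The eigenvalues of $A_1$ are simple, all $r_n$ are nonzero, and $\sigma(A_1)$ satisfies \eqref{old}. So $(A_1,B_1)$ satisfies the density conditions of Lemma \ref{build}.

Suppose that $B_2^*p(A_2)(c,f)=0$ for all $p\in\cP$. The functions $p\circ\phi^{-1}$ are uniformly dense in the algebra of functions analytic in $\dC_+$ and continuous up to $\dR\cup\{\infty\}$. Testing with those which vanish at $\alpha_0$, one finds that both components $h_1,h_2$ of
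\[
\frac{x-\alpha_0}{x-\bar\alpha_0}\,f(x)v(x)
\]
belong to $H^1(\dC_+)$. Now $h_1v_2=h_2v_1$ almost everywhere on $\dR$, and $v$ is analytic across $\dR$. By the boundary uniqueness theorem this equality persists in $\dC_+\setminus\{b\}$. If $f\ne0$, then $h_2\neq0$ and $R=h_1/h_2$ is meromorphic at $b$, contrary to Step 3. So $f=0$, and then $c=0$ because $r_0\ne0$. The same argument in the lower half-plane, with the point $\bar b$, applies to $A_2^*$.

Lemma \ref{build} now gives a normal pair with $\sigma(A_1)\subset K$. It is nontrivial, since $A_1$ is diagonal and $A_2$ is not.
\end{proof}

\subsection{Systems with one input}

With one input some infinite spectra do force uniqueness.

\begin{theorem}\label{oneone}
Let $\tau_1,\tau_2$ be a normal pair with one input. Assume that $\sigma(A_1)\subset\{a\}\cup\{a_n:n\in\dN\}$, where
\begin{equation}\label{half}
\sum_n|a_n-a|^{1/2}<\infty .
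\end{equation}
Then the pair is trivial. In particular, this holds if $A_1\in{\mathfrak S}_{1/2}$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{tho} to $\mu=F_1+F_2$. If $P^2(\mu)=L^2(\mu)$, then the annihilating measure $F_1-F_2$ is zero and the pair is trivial. Otherwise restrict $F_1,F_2$, and $\mu$ to $\Delta_1$, keeping the notation, and write $U=U_1$. The measure $F_1-F_2$ is still annihilating, and $\cP$ is still dense in each $L^2(F_k)$. For $f\in P^2(\mu)$ and $p\in\cP$ one has $\int fp\,dF_1=\int fp\,dF_2$. Hence if $f$ vanishes almost everywhere for one of the measures $F_k$, then it does so for the other. In other words, both restriction maps
\[
J_k:P^2(\mu)\to L^2(F_k),\quad k=1,2,
\]
are injective. The measure $F_1$ is purely atomic. Evaluation at an atom is bounded, so the set $Z$ of its atoms lies in $U$.

Suppose that $a\notin U$, and let $\psi$ map $\dD$ conformally onto $U$. Koebe's theorems give
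\[
\tfrac1{16}|\psi'(0)|(1-|w|)^2\le\dist(\psi(w),\partial U)\le|\psi(w)-a| .
\]
By \eqref{half}, $\psi^{-1}(Z)$ satisfies the Blaschke condition. So a nonzero function in $H^\infty(U)$ vanishes on $Z$, and by Theorem \ref{tho} the map $J_1$ is not injective. This is a contradiction.

Suppose that $a\in U$. Then $Z$ is relatively compact in $U$, and $J_1$ is compact by Montel's theorem. The injective operator $J_2^*J_2=I-J_1^*J_1$ is therefore invertible. Since $J_2$ has dense range, it is invertible too. Thus multiplication by $z$ in $P^2(\mu)$ is similar to a normal operator in a separable space. This is impossible, since its adjoint has the uncountably many eigenvalues $\bar\lambda$, $\lambda\in U$.
\end{proof}

The final example shows that the exponent in \eqref{half} cannot be increased, even for a nonnegative $A_1$.

\begin{example}
Let $q(z)=(z^2+4\pi^2)^{-1}$ and $(\epsilon_{-2},\epsilon_{-1},\epsilon_1,\epsilon_2)=(1,-2,2,-1)$. With sums over $j=\pm1,\pm2$, define
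\begin{align*}
g(z)&=\sum_j\epsilon_jq(z-j)=-48z^{-5}+O(z^{-7}),\\
h(z)&=2\sum_jq(z-j)+\frac{c_1}{z^2+1}+\frac{c_2}{z^2+4}+\frac{c_3}{(z^2+1)(z^2+4)(z^2+9)},\\
W(z)&=\frac{g(z)}{1+e^z}+\frac{h(z)}{\cosh(z/2)} .
\end{align*}
The function $g$ is odd and $h$ is even. The real constants $c_1,c_2$ are chosen so that $h(z)=O(z^{-6})$ at infinity. For some $x_0>0$ one has $g(x)>0$ when $x\le-x_0$, while for $x\ge-x_0$
\[
\frac{|g(x)|\cosh(x/2)}{1+e^x}=\tfrac12|g(x)|e^{-x/2}=O\big((1+x^2)^{-3}\big).
\]
Hence $c_3$ can be fixed so large that $W>0$ on $\dR$.

The poles $\beta$ of $W$ in $\dC_+$ are simple. The numbers $\kappa_\beta=2\pi i\,{\rm res}_\beta W$ are real, as the following list shows.
\begin{enumerate}
\item[(a)] At $\beta=i,2i,3i$ the residue of $h$ is purely imaginary and $\cosh(\beta/2)$ is real.
\item[(b)] At $\beta=j+2\pi i$, $j=\pm1,\pm2$,
\[
\kappa_\beta=\frac12\Big(\frac{\epsilon_j}{1+e^j}-\frac2{\cosh(j/2)}\Big)<0 .
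\]
\item[(c)] At $\beta=iy$ with $y=(2n+1)\pi$, $n\in\dN_0$,
\[
\kappa_\beta=-2\pi i\,g(iy)+4\pi(-1)^nh(iy)=96\pi y^{-5}+O(y^{-6}).
\]
\end{enumerate}
So all but finitely many $\kappa_\beta$ are positive, and the positive ones belong to poles on the imaginary axis.

The function $\psi(z)=-\frac12(z+i)^{-2}$ maps $\overline{\dC_+}\cup\{\infty\}$ homeomorphically onto a closed Jordan domain in $\dD$, and $\psi(iy)=\frac12(y+1)^{-2}$. On the circles $|z|=2\pi n$ one has $W=O(n^{-5})$, so the residue theorem gives
\[
\int_\dR p(\psi(x))W(x)\,dx=\sum_\beta\kappa_\beta\,p(\psi(\beta)),\quad p\in\cP .
\]
Let $F_1$ and $F_2$ be the images under $\psi$ of the positive measures
\[
\sum_{\kappa_\beta>0}\kappa_\beta\delta_\beta\qquad\text{and}\qquad
W\,dx+\sum_{\kappa_\beta<0}|\kappa_\beta|\delta_\beta .
\]
Then $F_1-F_2$ is annihilating. Since $F_1$ lives on a real segment, $\cP$ is dense in $L^2(F_1)$.

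To see that $\cP$ is dense in $L^2(F_2)$, let $f$ be square integrable for the second measure and annihilate $\cP\circ\psi$. By Mergelyan's theorem it annihilates all functions analytic in $\dC_+$ and continuous up to $\dR\cup\{\infty\}$. If $\chi$ is the finite Blaschke product vanishing at the atoms, then $\chi fW\in H^1(\dC_+)$. Moreover,
\[
2\log|fW|\le|f|^2W+\log W,\qquad W(x)=O(e^{-x/2})\ \text{ as }x\to+\infty,
\]
and $W$ is bounded on $\dR$. Thus $\int\log|fW|\,(1+x^2)^{-1}dx=-\infty$, which forces $f=0$ almost everywhere on $\dR$. Then $f$ vanishes at the finitely many atoms as well.

Lemma \ref{build} gives a normal pair with one input. The operator $T_1$ is selfadjoint, and $A_1$ is nonnegative and compact, with eigenvalues asymptotic to $(8\pi^2n^2)^{-1}$. In particular, $A_1\in{\mathfrak S}_p$ for every $p>1/2$. The spectrum of $A_2$ contains the Jordan curve $\psi(\dR\cup\{\infty\})$, so the two systems are not unitarily similar.
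\end{example}

\end{document}
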